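# Global Speed Regulation for Field-Oriented AC Drives with Nested PI Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field-oriented drive consists of an AC machine, a PI current regulator, and a PI speed loop with a limited output. We prove that this controller globally regulates the speed of the full-order induction motor and of the salient synchronous motor, with uncertain parameters and an unknown constant load. Suitable gains exist if and only if the steady-state torque equation has exactly one root and that root is simple. For the induction motor this holds at every feasible load when the estimated rotor resistance is less than three times the true one, and the factor three is sharp. The ordinary current regulator is covered in the presence of arbitrarily small viscous friction. A covariant regulator needs no friction, and one set of gains then serves every speed reference. Without the limiter, we show that the ordinary loops around a non-salient motor have an open set of unbounded solutions for every choice of gains, unless the inductance is compensated exactly.

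## 1 Introduction

A field-oriented drive consists of an AC machine and two nested PI loops written in a rotating frame [1]. The outer loop converts the speed error into a limited current command. The inner loop, called the *current regulator*, converts the current error into a stator voltage. In a synchronous machine the frame is fixed to the rotor. In an induction machine it slips relative to the rotor at a rate computed from an estimate of the rotor resistance. The ratio $\kappa$ of this estimate to the true value is called the *detuning*. This paper considers the global stability of this standard industrial controller on the full-order, voltage-fed machine.

Most stability results for the induction motor use the *current-fed* model, which omits the stator dynamics and the current regulator. For that model, global stability was proved in [2] for $\kappa=1$. De Wit, Ortega and Mareels [3] identified $\kappa=3$ as the threshold for uniqueness of the equilibrium and gave sufficient conditions for global stability. Less conservative margins follow from the quadratic Lyapunov test of [4]. The global results for the voltage-fed motor in [5,6] use model-based nonlinear or adaptive controllers. For permanent magnet motors, [7] proves global stability of the inner PI loop under viscous friction, with a known load or a load estimator. The outer PI loop is included in [8], for a smooth version of the standard scheme and a non-salient motor. To our knowledge, global stability of the nested loops has remained open for the voltage-fed induction motor, even with $\kappa=1$, and for the salient motor. We prove it for both. We also reach the whole interval $0<\kappa<3$, which appears to be new even for the current-fed model.

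The difficulty is that the electrical equations contain products of speed and flux, so a fast current loop gives only a semi-global result by the usual time-scale argument. We treat two regulators. For the ordinary one, we show that friction confines the speed to the order of the square root of the current gain. In the second, the time derivative is replaced by a covariant derivative, as in the intrinsic PID controller of [9]. At constant frequency this is the complex-vector regulator of [10,11]. Its storage function is a sum of quadratic forms attached to different connections, a device used for rolling robots in [12], and the speed drops out of its derivative. In both cases we apply one dissipation inequality to the electrical state and then to its time derivative. A small-gain argument [13] completes the proof.

The limiter is essential for the ordinary regulator. Without it, the two integrators and the rotor produce an instability resembling that of Fuller's saturated triple integrator [14]. A negative result for linear PID control of manipulators was recently obtained by a different construction in [15].

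Section 2 puts both machines in a common form. Section 3 states the main results, and Section 4 evaluates the tuning rule. The theorems are proved in the Appendix.

## 2 Equations of Motion for the AC Machine

Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, with components labelled $d,q$. Let $S$ be the rotation by $\pi/2$, so that $Se_1=e_2$. The covariant derivative in a frame rotating at rate $\nu(t)$ is $\nabla_\nu h\triangleq\dot h+\nu Sh$. For every $\nu$ it satisfies $\frac{d}{dt}|h|^2=2h\cdot\nabla_\nu h$.

Let $\omega$ be the electrical rotor speed. The controller frame rotates at $\omega_s=\omega+\omega_r$, where $\omega_r$ is the slip. In this frame the stator voltage $v$, stator current $i$, stator flux $\lambda$ and rotor flux $\psi$ satisfy

$$\nabla_{\omega_s}\lambda=v-Ri,\qquad \lambda=Li+\psi,\tag{1}$$

$$\nabla_{\omega_r}\psi=\alpha(Mi+\Phi e_1-\psi),\tag{2}$$

$$J\dot\omega=T-b\omega-\tau,\qquad T=i\cdot S\lambda.\tag{3}$$

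Here $R,\alpha,J>0$, the matrix $L$ is positive diagonal, $b\ge0$ is the viscous friction, and $\tau$ is a constant load. The number of pole pairs is absorbed in $J,b,\tau$.

Field orientation prescribes the current reference and the slip as

$$i_{\rm ref}=i_0e_1+ue_2,\qquad \omega_r=cu,\tag{4}$$

where $i_0,c$ are constants and $u$ is the output of the speed loop. We denote by $T_0(u)$ the steady torque when $i=i_{\rm ref}$ is constant.

### 2.1 Induction Machines

For an induction machine $L$ is scalar, $\Phi=0$, and $M,c,i_0>0$. The detuning is $\kappa\triangleq ci_0/\alpha$. The steady flux is $\psi_0(u)=\alpha M(\alpha+cuS)^{-1}i_{\rm ref}$. With $\vartheta\triangleq(1+\kappa^2u^2/i_0^2)^{-1}$ this gives

$$T_0(u)=Mi_0u\left(\kappa^{-1}+(\kappa-\kappa^{-1})\vartheta\right),\qquad T_0'(u)=Mi_0\left(\kappa^{-1}+(\kappa-\kappa^{-1})(2\vartheta^2-\vartheta)\right).$$

Since $2\vartheta^2-\vartheta$ ranges over $[-1/8,1]$, the extreme values of $T_0'$ are

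$$T_0'(0)=Mi_0\kappa,\qquad T_0'\left(\sqrt3\,i_0/\kappa\right)=Mi_0\,\frac{9-\kappa^2}{8\kappa}.\tag{5}$$

### 2.2 Synchronous Machines

For a synchronous machine $L=\mathrm{diag}(L_d,L_q)$ and $M=c=0$. The flux $\psi\equiv\Phi e_1$ is not a state, and (2) holds trivially with $\alpha=1$. The steady torque is $T_0(u)=(\Phi+(L_d-L_q)i_0)u$, and we assume that its slope is positive. The machine is *non-salient* if $L_d=L_q$.

## 3 Nested PI Control for Speed Regulation

Let $\omega_{\rm ref}$ be constant and $\omega_e\triangleq\omega-\omega_{\rm ref}$. The speed loop has gains $k_P,k_I>0$ and a current limit $U\in(0,\infty]$:

$$u=\mathrm{sat}_U(\mu),\qquad \mu=z-k_P\omega_e,\qquad \dot z=\gamma(u-z),\qquad\gamma\triangleq k_I/k_P.\tag{6}$$

Here $\mathrm{sat}_U$ is the projection onto $[-U,U]$. Below the limit, $\dot z=-k_I\omega_e$. Thus (6) is the usual PI law with the conditioning anti-windup of [16].

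The current regulators have gains $k,a>0$. The *ordinary regulator* is

$$\dot y=k(i_{\rm ref}-i),\qquad v=\dot y+ay+\omega_sS(\hat Li+\hat\Phi e_1).\tag{7}$$

The last term is optional decoupling, with arbitrary real scalars $\hat L,\hat\Phi$ that may be zero. The *covariant regulator* is

$$\dot y=k(i_{\rm ref}-i),\qquad v=\nabla_{\omega_s}y+ay.\tag{8}$$

Both drives measure only the stator current and the rotor motion. We say that a drive is *regulated* if it has a globally asymptotically stable and locally exponentially stable equilibrium with $\omega=\omega_{\rm ref}$. Here "global" includes the controller states $y,z$.

### 3.1 The steady states

Let $\bar\tau\triangleq\tau+b\omega_{\rm ref}$. The operating point $(\omega_{\rm ref},\tau)$ is *feasible* if $T_0(\bar u)=\bar\tau$ for some $|\bar u|<U$.

**Lemma 1.** *Let $U<\infty$ and let the operating point be feasible. If the drive is regulated, then $\bar u$ is the only root of $T_0(u)=\bar\tau$ in $[-U,U]$, and $T_0'(\bar u)\ne0$. These two properties hold if and only if there are $0<m_1\le m_2$ with*

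$$m_1\le\frac{T_0(u)-\bar\tau}{u-\bar u}\le m_2\qquad(|u|\le U,\ u\ne\bar u).\tag{9}$$

*Proof.* For $|u|\le U$, set $\omega=\omega_{\rm ref}$, $z=u$ and $i=i_{\rm ref}$, and give $\psi$ its steady value. Since $a>0$, there is a unique $y$ that makes $\dot\lambda=0$. Along this curve of states, the only derivative that can be non-zero is $\dot\omega=(T_0(u)-\bar\tau)/J$. Hence each root gives an equilibrium. At a multiple root the tangent to the curve lies in the kernel of the Jacobian. This proves the first claim.

If the root is unique and simple, the quotient in (9) extends to a continuous function without zeros on $[-U,U]$. It is positive at $u=0$, so (9) follows. The converse is immediate. ∎

### 3.2 Gain selection

**Assumption 1.** The operating point is feasible and (9) holds.

Let $\Gamma\triangleq0$ for a synchronous machine, and for an induction machine let

$$\Gamma\triangleq\frac{Mi_0}{\alpha}\left(\max\{\kappa,\kappa^{-1}\}-1\right).$$

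Choose the speed gains so that

$$\frac{Jk_I}{k_P^2}+\frac{k_P}{J}\,\Gamma\,(m_1+m_2)<m_1.\tag{10}$$

This is always possible, by taking first $k_P$ and then $k_I$ small.

**Theorem 1.** *Let $U<\infty$ and $a>0$, and let Assumption 1 and (10) hold. Suppose that either*

*(a) the regulator is covariant and $b\ge0$, or*

*(b) the regulator is ordinary and $b>0$.*

*Then there is $k_0$ such that the drive is regulated for every $k\ge k_0$. In case (a), $k_0$ depends on $\omega_{\rm ref},\tau,b$ only through $m_1,m_2$. In case (b) it also depends on $b$ and on a bound for $|\tau|$.*

**Corollary 1.** *Let $U<\infty$ and let (a) or (b) hold.*

1. *A feasible operating point is regulated by some gains if and only if $\bar u$ is simple and is the only root in $[-U,U]$.*
2. *Consider a compact set of synchronous machines, or of induction machines with $0<\kappa<3$. One set of gains regulates every machine in the set at every feasible operating point. In case (b) the load is restricted to any prescribed bounded interval.*
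3. *If $\kappa\ge3$ and $U>i_0/\sqrt3$, some feasible operating point is regulated by no gains.*

*Proof.* The first statement combines Lemma 1 with Theorem 1. For the second, (5) and Section 2.2 give common values of $m_1,m_2$, and (10) can be met with a uniform margin. The constants in Appendix A are bounded on compact sets of machines, so $k_0$ is uniform. For the third, take $\bar u=\sqrt3\,i_0/\kappa$. Then $T_0'(\bar u)\le0$ by (5), so (9) fails. ∎

### 3.3 Operation without the limiter

Two positive results hold for a linear speed loop. The first concerns the current-fed model of [2–4], in which $i\equiv i_{\rm ref}$ and the state is $(\psi,\omega,z)$.

**Theorem 2.** *Let $U=\infty$.*

1. *There are fixed gains that regulate the current-fed induction motor for all $\omega_{\rm ref}$ and $\tau$ if and only if $\kappa<3$. It suffices to satisfy (10), with $m_1,m_2$ the smaller and larger of the values in (5).*
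2. *For a non-salient synchronous motor with the covariant regulator and any $a,k_P,k_I>0$, the equilibrium is globally exponentially stable for all sufficiently large $k$.*

The ordinary regulator behaves differently on the same motor.

**Theorem 3.** *Consider a non-salient synchronous motor with the regulator (7), where $\hat L\ne L$, and with any positive gains $k,a,k_P,k_I$.*

1. *If $U=\infty$ and $2bL\le JR$, then for every $\omega_{\rm ref}$ and $\tau$ a non-empty open set of initial states has unbounded solutions.*
2. *For any $U$ and $b$, no feasible operating point with sufficiently large $|\omega_{\rm ref}|$ is regulated.*

**Remark 1.** The condition $2bL\le JR$ says that the electrical time constant is at most half the mechanical one. It includes $b=0$. The condition $\hat L\ne L$ includes the absence of decoupling, whereas $\hat L=L$ makes the closed loop linear. Positive results for this motor, such as that of [8], therefore depend on the precise form of the control law.

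## 4 Tuning Results

For an induction motor put $\Omega\triangleq k_PMi_0/J$ and $\epsilon\triangleq Jk_I/(k_P^2Mi_0)$. The tuned, frictionless speed loop has characteristic polynomial $s^2+\Omega s+\epsilon\Omega^2$. For $1\le\kappa<3$, condition (10) with the slopes (5) becomes

$$8\kappa\epsilon+\frac{\Omega}{\alpha}(\kappa-1)(9+7\kappa^2)<9-\kappa^2 .$$

At $\kappa=1$ this allows every bandwidth and every damping ratio above $1/2$. The table lists values of $\Omega/\alpha$ that are allowed for small $\epsilon$.

| $\kappa$ | 1.1 | 1.25 | 1.5 | 2 | 2.5 |
|---|---|---|---|---|---|
| $\Omega/\alpha$ | 4.45 | 1.49 | 0.54 | 0.135 | 0.034 |

These bandwidths are sufficient, and we do not claim that they are optimal.

## 5 Conclusion

The current-limited nested PI controller can globally regulate the full-order induction and synchronous motors exactly when the steady-state equation has a unique, simple root. For the induction motor this gives the sharp detuning margin $\kappa<3$. Covariant current regulation removes the need for friction and makes the gains independent of the speed reference. The results assume linear magnetics, continuous time and no voltage limit. They leave open the frictionless case of Theorem 1(b), and the voltage-fed induction and salient motors without a limiter.

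## References

[1] W. Leonhard, *Control of Electrical Drives*, 3rd ed., Springer, 2001.

[2] R. Ortega, D. Taoutaou, Indirect field oriented speed regulation for induction motors is globally stable, IEEE Trans. Ind. Electron. 43 (1996).

[3] P. A. S. de Wit, R. Ortega, I. Mareels, Indirect field-oriented control of induction motors is robustly globally stable, Automatica 32 (1996).

[4] R. Reginatto, A. S. Bazanella, Robustness of global asymptotic stability in indirect field-oriented control of induction motors, IEEE Trans. Automat. Control 48 (2003).

[5] R. Ortega, P. J. Nicklasson, G. Espinosa-Pérez, On speed control of induction motors, Automatica 32 (1996).

[6] R. Marino, S. Peresada, P. Tomei, Global adaptive output feedback control of induction motors with uncertain rotor resistance, IEEE Trans. Automat. Control 44 (1999).

[7] R. Ortega, N. Monshizadeh, P. Monshizadeh, D. Bazylev, A. Pyrkin, Permanent magnet synchronous motors are globally asymptotically stabilizable with PI current control, Automatica 98 (2018); arXiv:1806.01419.

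[8] C. M. Verrelli, P. Tomei, Global stability for the inner and outer PI control actions in non-salient-pole PMSMs, Automatica 117 (2020) 108988.

[9] D. H. S. Maithripala, J. M. Berg, An intrinsic PID controller for mechanical systems on Lie groups, Automatica 54 (2015).

[10] L. Harnefors, H.-P. Nee, Model-based current control of AC machines using the internal model control method, IEEE Trans. Ind. Appl. 34 (1998).

[11] F. Briz, M. W. Degner, R. D. Lorenz, Analysis and design of current regulators using complex vectors, IEEE Trans. Ind. Appl. 36 (2000).

[12] T. W. U. Madhushani, D. H. S. Maithripala, J. V. Wijayakulasooriya, J. M. Berg, Semi-globally exponential trajectory tracking for a class of spherical robots, arXiv:1608.01494.

[13] C. A. Desoer, M. Vidyasagar, *Feedback Systems: Input-Output Properties*, Academic Press, 1975.

[14] A. T. Fuller, In-the-large stability of relay and saturating control systems with linear controllers, Int. J. Control 10 (1969).

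[15] C. Zhao, J. Zhu, L. Guo, On global regulatability of robot manipulators by classical PID, arXiv:2609.01207.

[16] R. Hanus, M. Kinnaert, J.-L. Henrotte, Conditioning technique, a general anti-windup and bumpless transfer method, Automatica 23 (1987).

## Appendix A: Proof of Theorem 1

A bar denotes an equilibrium value and a tilde the deviation from it. The letter $C$ denotes varying positive constants that are independent of the solution and of $k\ge1$. The closed loop is locally Lipschitz, so $u$ and the derivative of the state are locally Lipschitz in time. Differentiated equations hold almost everywhere.

Given a solution and a time $t_0$, let $\|h\|$ be the $L^2$ norm on $[t_0,t]$. We write $A\preceq B$ if $A-B$ is bounded above independently of $t$. If $\nabla_\nu h+\beta h=f$ with constant $\beta\ge0$, then $|f|^2=|\nabla_\nu h|^2+\beta^2|h|^2+\beta\frac{d}{dt}|h|^2$. Hence

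$$\|\nabla_\nu h\|\preceq\|f\|,\qquad\beta\|h\|\preceq\|f\|.\tag{A.1}$$

Define

$$d\triangleq T-T_0(u),\qquad m_0\triangleq m_1-\frac{Jk_I}{k_P^2},\qquad G\triangleq\frac{k_P(m_1+m_2)}{Jm_0}.$$

Condition (10) says that $m_0>0$ and $G\Gamma<1$. For an induction machine, let $\psi^c$ solve the current-fed equation

$$\nabla_{cu}\psi^c=\alpha(Mi_{\rm ref}-\psi^c),\qquad\psi^c(0)=\psi(0).\tag{A.2}$$

We use Lemmas 2–4, proved below. Choose $t_0$ so late that the solution remains in the set $\mathcal O$ of Lemma 4 and, for an induction machine, that Lemma 3 applies.

For an induction machine, subtracting (A.2) from (2) and using (A.1) gives $\|\psi-\psi^c\|\preceq M\|i-i_{\rm ref}\|$. Moreover,

$$d=(i-i_{\rm ref})\cdot S\psi+i_{\rm ref}\cdot S(\psi-\psi^c)+\left(i_{\rm ref}\cdot S\psi^c-T_0(u)\right).$$

For a synchronous machine $|d|\le C|i-i_{\rm ref}|$ on $\mathcal O$, and we set $\Gamma_\rho=0$. In both cases Lemmas 3 and 4, followed by Lemma 2, give

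$$\|d\|\preceq\Gamma_\rho\|\dot u\|+\frac{C}{\sqrt k}\left(\|\dot u\|+\|\dot\omega\|\right)\preceq G\left(\Gamma_\rho+\frac{C(1+k_P^{-1})}{\sqrt k}\right)\|d\|.\tag{A.3}$$

Take $\Gamma_\rho$ close to $\Gamma$ and then $k$ large, so that the last coefficient is less than one. Then $d\in L^2[t_0,\infty)$.

By Lemma 2, $\tilde u$ and $\dot u$ are square integrable, so $u\to\bar u$. Then (6) gives $z\to\bar u$. Since $|\bar u|<U$, the limiter is eventually inactive, and $k_P\omega_e=z-u\to0$. By (A.5) the electrical state converges as well.

It remains to prove local exponential stability. The equilibrium is itself a solution, so it lies in $\mathcal O$ and, for an induction machine, in the ball of Lemma 3. Choose a small neighbourhood in which this remains true and $|\mu|<U$. Let $Z$ be the deviation of the full state.

While a solution stays in this neighbourhood, all the estimates hold with $t_0=0$. Each additive constant comes from the initial value of a quadratic storage function and is $O(|Z(0)|)$. Thus (A.3), Lemma 2, the identity $k_P\omega_e=z-u$ and (A.5) give

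$$\int_0^t|Z|^2\le K_0|Z(0)|^2,$$

with $K_0$ independent of $t$ and $Z(0)$. The vector field is smooth here. Scaling $Z(0)$ to zero for fixed $t$ gives the same inequality for the linearization, which is therefore Hurwitz. Together with global convergence, this proves the theorem. ∎

**Lemma 2.** *Let $U\le\infty$, let Assumption 1 hold, and let $m_0>0$. Then*

$$m_0\|\tilde u\|\preceq\|d\|,\qquad\|\tilde z\|\preceq\|\tilde u\|,\qquad\|\dot u\|\preceq G\|d\|,\qquad k_P\|\dot\omega\|\preceq G\|d\|.$$

*Proof.* Put $p=k_P/J$, $\beta=b/J$ and $F=T_0(u)-\bar\tau+d$. Then $J\dot\omega_e+b\omega_e=F$ and

$$\dot\mu=\gamma(u-z)+\beta(z-\mu)-pF.$$

Consider

$$V=\int_{\bar u}^{\mu}(\mathrm{sat}_U(\sigma)-\bar u)\,d\sigma+\frac{\gamma+\beta}{2\gamma}\tilde z^2\ge0 .$$

Since $\tilde u(u-\mu)\le0$, condition (9) gives

$$\dot V\le\gamma(\tilde u^2-\tilde z^2)-\beta(u-z)^2-p\tilde uF\le-pm_0\tilde u^2+p|\tilde u||d|.$$

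Integration proves the first estimate.

Apply (A.1) to $\dot{\tilde z}+\gamma\tilde z=\gamma\tilde u$ and to the speed equation. This gives $\|\tilde z\|\preceq\|\tilde u\|$ and

$$\|\dot z\|+k_P\|\dot\omega\|\preceq(\gamma+pm_2)\|\tilde u\|+p\|d\|\preceq G\|d\|,$$

because $\gamma+pm_0=pm_1$. Finally, $|\dot u|\le|\dot z|+k_P|\dot\omega|$. ∎

**Lemma 3.** *Let $u$ be locally Lipschitz, let $\psi^c$ solve (A.2), and put $\varphi=c\psi^c-\alpha Me_1$. For any $\rho>\alpha M|\kappa-1|$, the ball $|\varphi|<\rho$ is forward invariant and is eventually entered. In this ball,*

$$\|i_{\rm ref}\cdot S\psi^c-T_0(u)\|\preceq\Gamma_\rho\|\dot u\|,\qquad\Gamma_\rho\triangleq\frac{\rho\,i_0}{\alpha^2}\max\{1,\kappa^{-1}\}.$$

*As $\rho$ decreases to $\alpha M|\kappa-1|$, the gain $\Gamma_\rho$ decreases to $\Gamma$.*

*Proof.* Equation (A.2) and its time derivative give

$$\nabla_{cu}\varphi+\alpha\varphi=\alpha^2M(\kappa-1)e_1,\qquad\nabla_{cu}\dot\psi^c+\alpha\dot\psi^c=-\dot uS\varphi .$$

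The first equation proves the claims about the ball. The second, with (A.1), gives $\alpha\|\dot\psi^c\|\preceq\rho\|\dot u\|$. Since $\dot\psi^c=-(\alpha+cuS)(\psi^c-\psi_0(u))$,

$$|i_{\rm ref}\cdot S\psi^c-T_0(u)|\le\sqrt{\frac{i_0^2+u^2}{\alpha^2+c^2u^2}}\;|\dot\psi^c|\le\frac{i_0}{\alpha}\max\{1,\kappa^{-1}\}\,|\dot\psi^c|.\qquad∎$$

**Lemma 4.** *Let $U<\infty$, let (a) or (b) hold, and let $k$ be large. Every solution exists for all $t\ge0$ and eventually remains in a fixed open set $\mathcal O$ on which $|i|+|\psi|\le C$. Along solutions in $\mathcal O$,*

$$\|i-i_{\rm ref}\|\preceq Ck^{-1/2}\left(\|\dot u\|+\|\dot\omega\|\right),\tag{A.4}$$

$$\tfrac{d}{dt}H(\tilde X)\le-|\tilde X|^2/C+C(\omega_e^2+\tilde u^2).\tag{A.5}$$

*Here $X$ is a set of linear coordinates for $(i,\psi,y)$, and $H$ is a positive definite quadratic form. The constants do not depend on $\omega_{\rm ref}$. In case (a) they do not depend on $\tau$ or $b$ either.*

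*Proof.* We regard $\omega_s(t)$ and $\omega_r(t)$ as given coefficients, with $|\omega_r|\le cU$. We embed the electrical equations in a linear system with input $f=(f_1,f_2,f_3)$. Two of its equations are

$$\dot y=k(f_2-i),\qquad\nabla_{\omega_r}\psi=\alpha(Mi-\psi)+f_3.\tag{A.6}$$

In particular, $|\dot\psi|\le C(|i|+|\psi|+|f|)$. The drive itself has $f_2=i_{\rm ref}$ and $f_3=\alpha\Phi e_1$. For each regulator we construct $H\le C|X|^2$ such that, for every input,

$$\dot H\le-|X|^2/C+C|f|^2.\tag{A.7}$$

*Case (a).* Put $\zeta=\lambda-y$ and $X=(\zeta,y,\psi)$. The remaining equation is

$$\nabla_{\omega_s}\zeta=ay-Ri+f_1,\qquad Li=\zeta+y-\psi,$$

and the drive has $f_1=0$. Let $w=y-\psi$ and

$$H_1=\tfrac12|\zeta|^2+\tfrac1{2k}\,w\cdot(R+aL)w .$$

Using $\zeta=Li-w$, we obtain the identity

$$\dot H_1=-R\,i\cdot Li-a|w|^2+\zeta\cdot(a\psi+f_1)+w\cdot(R+aL)(f_2-\dot\psi/k).$$

It does not contain $\omega_s$, and its first two terms are negative definite in $(\zeta,w)$. Thus, for some constant $C_1$,

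$$\dot H_1\le-(|\zeta|^2+|w|^2)/C_1+C_1\left(|\psi|^2+|f|^2+|X|^2/k\right).$$

The variable $\phi=\psi+\alpha My/k$ satisfies

$$\nabla_{\omega_r}\phi=-\alpha\psi+f_3+\alpha Mf_2+\alpha M\omega_rSy/k .$$

Hence $\frac{d}{dt}|\phi|^2\le-\alpha|\psi|^2+C(|f|^2+|X|^2/k)$. Therefore $H=H_1+(C_1+1)|\phi|^2/\alpha$ satisfies (A.7) for large $k$. Also $CH\ge|\zeta|^2+|\psi|^2+|y|^2/k$.

For the drive $f$ is bounded, so $X$ is bounded and solutions cannot escape in finite time. By (A.7), $\zeta$ and $\psi$ have ultimate bounds independent of $k$. So does $y$, since $L\dot y=-k(y+\zeta-\psi-Lf_2)$ is a diagonal filter of unit gain. We take $\mathcal O=\{|X|<C\}$.

*Case (b).* Put $\lambda^\dagger=\lambda-\hat Li-\hat\Phi e_1$ and $x=y/k$. The drive satisfies

$$L\dot i=k(i_{\rm ref}-i+ax)+g,\qquad g=-Ri-\dot\psi-\omega_sS\lambda^\dagger .$$

We first bound the speed. Let $n=1+|i|+|\psi|$. Since $i\cdot S\lambda^\dagger=T-\hat\Phi i_q$,

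$$|g|\le Cn(1+|\omega|),\qquad i\cdot g+\omega T\le C(n^2+n|\omega|).$$

Choose $\theta>0$ with $\theta\alpha M^2\le1/2$, put $\Lambda=1+\sqrt{i_0^2+U^2}$, and define the proper function

$$W=\tfrac12\,i\cdot Li+\tfrac12J\omega^2+\tfrac12ak|x|^2+\theta k|\psi|^2-\Lambda\,\frac{x\cdot Li}{\sqrt{1+|x|^2}} .$$

The derivative of the first three terms is at most

$$-k|i|^2+k(i+ax)\cdot i_{\rm ref}-b\omega^2+C(n^2+n|\omega|).$$

That of the fourth is at most $-\theta\alpha k|\psi|^2+k|i|^2/2+Ck$. That of the last is at most

$$-\Lambda ak(|x|-1)+Ck(1+|i|)+C(n^2+n|\omega|).$$

Add these bounds and use $Cn|\omega|\le b\omega^2/2+C^2n^2/(2b)$. For large $k$,

$$\dot W\le-\frac kC\left(|i|^2+|\psi|^2+|x|+\omega^2/k\right)+Ck .$$

Thus $\dot W\le-k$ unless the bracket is below a constant, and in that event $W\le Ck$. Solutions therefore exist for all time and eventually satisfy $W\le Ck$. As $W\ge J\omega^2/2-C$, they eventually satisfy $|\omega|<B\sqrt k$, with $B$ independent of $k$.

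For such speeds we complete (A.6) by

$$L\dot i=k(f_2-i)+ay+g,\qquad g=-Ri-\dot\psi-\omega_sS\big((L-\hat L)i+\psi\big)+\sqrt k\,f_1 .$$

The drive has the bounded input $f_1=\omega_s\hat\Phi e_2/\sqrt k$. For a general input, $|g|\le C\sqrt k\,(|i|+|\psi|+|f|)$.

Put $\zeta_1=(y-Li)/\sqrt k$ and $X=(i,\psi,\zeta_1)$. Then $\dot\zeta_1=-a\zeta_1-(aLi+g)/\sqrt k$, and

$$\begin{aligned}
\tfrac{d}{dt}|\zeta_1|^2&\le-a|\zeta_1|^2+C(|i|^2+|\psi|^2+|f|^2),\\
\tfrac{d}{dt}|\psi|^2&\le-\alpha|\psi|^2+C(|i|^2+|f|^2),\\
\tfrac{d}{dt}(i\cdot Li/k)&\le-|i|^2+C|f|^2+Ck^{-1/2}|X|^2 .
\end{aligned}$$

Choose $A_1$, then $A_2$, and then $k$ large. The form $H=|\zeta_1|^2+A_1|\psi|^2+A_2\,i\cdot Li/k$ satisfies (A.7). It gives ultimate bounds for $\zeta_1$ and $\psi$ that are independent of $k$. The third inequality then gives one for $i$. We take $\mathcal O=\{|X|<C,\ |\omega|<B\sqrt k\}$.

*Both cases.* The derivative $\dot X$ solves the same linear system with

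$$f_2=\dot ue_2,\qquad f_3=-c\dot uS\psi,\qquad f_1=\begin{cases}-\dot\omega_sS\zeta&\text{in case (a)},\\-\dot\omega_sS\lambda^\dagger/\sqrt k&\text{in case (b)}.\end{cases}$$

On $\mathcal O$, inequality (A.7) therefore gives $\|\dot X\|\preceq C(\|\dot u\|+\|\dot\omega\|)$. Since $|i-i_{\rm ref}|=|\dot y|/k\le Ck^{-1/2}|\dot X|$, we obtain (A.4).

The deviation $\tilde X$ also solves the linear system. Its input is obtained by replacing $\dot u,\dot\omega_s$ above by $\tilde u,\ \omega_e+c\tilde u$, and $\psi,\zeta,\lambda^\dagger$ by their equilibrium values. This gives (A.5). ∎

## Appendix B: Proof of Theorem 2

*Statement 1.* Here $\psi=\psi^c$, which is bounded by Lemma 3. The remaining equations then have linear growth, so solutions are complete. If $\kappa<3$, (5) gives Assumption 1 for every load. Lemmas 2 and 3 do not require a limiter, and they give $\|d\|\preceq G\Gamma_\rho\|d\|$. The argument after (A.3) now applies, with (A.5) supplied by

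$$\nabla_{cu}\tilde\psi+\alpha\tilde\psi=-\tilde uS\bar\varphi .$$

If $\kappa\ge3$, the argument of Lemma 1 excludes the load $\bar\tau=T_0(\sqrt3\,i_0/\kappa)$.

*Statement 2.* Since $\omega_r=0$, inequality (A.7) in case (a) holds without a limiter. The value $\bar\zeta=(a+\omega_{\rm ref}S)^{-1}(a\bar\lambda-R\bar i)$ is independent of $k$, so (A.5) holds globally.

We have $T=\Phi(u-\dot y_q/k)$. With $\varpi=\omega_e+\Phi\tilde y_q/(Jk)$,

$$J\dot\varpi=-(b+\Phi k_P)\omega_e+\Phi\tilde z,\qquad\dot{\tilde z}=-k_I\omega_e .$$

This is a Hurwitz linear system in $(\varpi,\tilde z)$ with a perturbation of size $C|\tilde X|/k$. Hence a positive definite quadratic form $Q(\varpi,\tilde z)$ satisfies

$$\dot Q\le-\varpi^2-\tilde z^2+C|\tilde X|^2/k^2 .$$

Also $\omega_e^2+\tilde u^2\le C(\varpi^2+\tilde z^2+|\tilde X|^2/k^2)$. For large $A$ and then large $k$, the form $H(\tilde X)+AQ$ has a derivative bounded by a negative definite quadratic form. ∎

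## Appendix C: Proof of Theorem 3

First let $U=\infty$. Solutions are complete, because the derivative of $L|i|^2+J\omega^2+|y|^2+z^2$ has no cubic terms. In this appendix the constants may depend on all gains and on the operating point.

**Scalar equations.** Write $s=d/dt$, $\ell=L-\hat L\ne0$, $\iota=i_d-i_0$ and $E=\omega^2/2$. Let

$$N(s)=Ls^2+n_1s+n_0,\qquad n_1=R+k,\quad n_0=ak .$$

Differentiating the $d$-axis equation and using (3) gives

$$N(s)\iota=\ell\,s(\omega i_q)=\frac{\ell}{\Phi}\,s\big((Js+2b)E+\tau\omega\big).\tag{C.1}$$

Define

$$\eta=-\frac1{k_I}\left(\frac{\tilde y_q}{k}+\frac{J\omega_e}{\Phi}-\Big(k_P+\frac b\Phi\Big)\frac{\tilde z}{k_I}\right).$$

Then $\dot\eta=-\tilde z/k_I$ and $\ddot\eta=\omega_e$. The $q$-axis equation becomes

$$P(s)\eta=-\ell\omega\iota,\tag{C.2}$$

where

$$P(s)=\sum_{j=0}^4p_js^j=\frac{s(Js+b)N(s)}{\Phi}+(\Phi-\hat\Phi+\ell i_0)s^2+k(s+a)(k_Ps+k_I).$$

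The coefficients $p_0,p_3,p_4$ are positive.

Let $\chi$ solve $N(s)\chi=E$ with $\chi(0)=\dot\chi(0)=0$. By (C.1), the function $r=\Phi\iota/\ell-J\ddot\chi-2b\dot\chi$ satisfies $N(s)r=\tau\dot\omega$. Put $\varrho=(\tau\omega-L\dot r-n_1r)/n_0$. Then $\dot\varrho=r$, and so

$$N(s)\varrho=\tau\omega,\qquad\iota=\frac\ell\Phi\left(J\ddot\chi+2b\dot\chi+\dot\varrho\right).\tag{C.3}$$

**A Chetaev function.** Let $\xi=(\eta,\dot\eta,\ddot\eta,\dddot\eta,\chi,\dot\chi,\ddot\chi,\varrho,\dot\varrho)$. We write $\simeq$ for equality up to the time derivative of a quadratic form in $\xi$. For $\beta>0$, multiply (C.2) by $\dddot\eta-\beta\ddot\eta$ to obtain

$$(\dddot\eta-\beta\ddot\eta)P(s)\eta+\ell\iota\,(s-2\beta)N(s)\chi+\beta\ell\omega_{\rm ref}\,\omega\iota=0.\tag{C.4}$$

Integration by parts gives

$$(\dddot\eta-\beta\ddot\eta)P(s)\eta\simeq(p_3+\beta p_4)\dot\omega^2+\beta p_0\dot\eta^2-(p_1+\beta p_2)\omega_e^2,$$

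$$(J\ddot\chi+2b\dot\chi)(s-2\beta)N(s)\chi\simeq c_1\dot\chi^2+c_2\ddot\chi^2,$$

$$\dot\varrho\,(s-2\beta)N(s)\chi\simeq\big((n_1-2\beta L)\dot\varrho-L\ddot\varrho\big)\ddot\chi+\big((n_0-2\beta n_1)\dot\varrho+2\beta n_0\varrho\big)\dot\chi,$$

where

$$c_1=2\beta Jn_0+2b(n_0-2\beta n_1),\qquad c_2=J(n_1-2\beta L)-2bL .$$

Since $2bL<Jn_1$, we can fix $\beta>0$ so that $c_1,c_2>0$. Substitute (C.3) into (C.4), eliminate $\ddot\varrho$, and apply Young's inequality. As $\ell^2/\Phi>0$, there is a quadratic form $W_0(\xi)$ with

$$\dot W_0\ge(\dot\eta^2+\dot\omega^2+\dot\chi^2+\ddot\chi^2)/C-C(\varrho^2+\dot\varrho^2+\omega^2+1).$$

The only term of $W_0$ that contains $\eta$ itself is $-p_0\eta(\ddot\eta-\beta\dot\eta)$.

Since $N$ is Hurwitz, some quadratic form $W_1(\varrho,\dot\varrho)$ satisfies $\dot W_1\le-\varrho^2-\dot\varrho^2+C\omega^2$. For suitable $A_0,A_1,K>0$, the form $W=A_0W_0-A_1W_1$ therefore satisfies

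$$\dot W\ge D-K(\omega^2+1),\qquad D\triangleq\dot\eta^2+\dot\omega^2+\dot\chi^2+\ddot\chi^2+\varrho^2+\dot\varrho^2.\tag{C.5}$$

**Averaging over a window.** Fix $h>0$ with $h^2>24K$. Let $I=[t,t+h]$, and now take norms in $L^2(I)$. Put $\Delta=\int_ID$ and $A=\|\omega\|/\sqrt h$. We claim that

$$KhA^2\le\Delta/2+C.\tag{C.6}$$

It suffices to bound $A$ under the assumption $\Delta<2KhA^2$. The mean of $E$ is $A^2/2$, and $E=n_0\chi+n_1\dot\chi+L\ddot\chi$. Poincaré's inequality gives $\|\omega^2-A^2\|\le C\sqrt\Delta\le CA$. Dividing by $|\omega|+A\ge A$ yields

$$\big\||\omega|-A\big\|\le C.\tag{C.7}$$

Suppose that $\omega$ has a zero in $I$. Since $\|\dot\omega\|^2\le2KhA^2$, we have $|\omega|\le A/2$ on an adjacent subinterval of length $\min\{h/2,1/(8Kh)\}$. Then (C.7) bounds $A$.

Otherwise $\omega$ has one sign. By (C.7) and $\ddot\eta=\omega-\omega_{\rm ref}$, the function $\dot\eta$ is within a bounded distance of an affine function of slope $\pm A$. Thus

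$$A\sqrt{h^3/12}-C\le\|\dot\eta\|\le A\sqrt{2Kh}.$$

The choice of $h$ again bounds $A$. This proves (C.6), and (C.5) now gives

$$W(t+h)-W(t)\ge\Delta/2-C_2\tag{C.8}$$

for a constant $C_2$.

**Unbounded solutions.** A bound on $\Delta$ implies a bound on $\xi$ throughout $I$. Indeed, (C.6) bounds $\omega$ in $H^1(I)$, and hence uniformly. The equations for $\chi$ and $\varrho$ then bound these functions in $H^2(I)$, and hence in $C^2(I)$. By (C.3), $\iota$ is bounded.

The functions $\dot\eta,\ddot\eta,\dddot\eta$ are bounded in $L^2(I)$. Test (C.2) against a non-negative bump function on $I$ and integrate its fourth-order term by parts. Since $p_0>0$, this bounds a weighted mean of $\eta$, and hence $\eta$ itself. Then (C.2) bounds $\eta$ in $H^4(I)$, and hence in $C^3(I)$.

Consequently there is $W_*$ such that $W(t)>W_*$ forces $\Delta>2(C_2+1)$. By (C.8), we then have $W(t+h)\ge W(t)+1$. Every solution with $W(0)>W_*$ therefore has unbounded $\xi$. The drive state must be unbounded too, since $N$ is Hurwitz.

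The condition $W(0)>W_*$ is open in the initial state of the drive. To satisfy it, fix all coordinates except $y_q(0)$ so that $\ddot\eta(0)\ne\beta\dot\eta(0)$. Changing $y_q(0)$ changes only the component $\eta(0)$ of $\xi(0)$, and $W(0)$ is a non-constant affine function of that component. This proves the first statement.

**High speeds.** Now let $U$ and $b$ be arbitrary. The limiter is inactive near a feasible equilibrium. By (C.1) and (C.2), the characteristic polynomial of the linearization is proportional to

$$\sum_{j=0}^6a_js^j=P(s)N(s)+\frac{\ell^2\omega_{\rm ref}}{\Phi}\,s^3\big((Js+2b)\omega_{\rm ref}+\tau\big).$$

If it is Hurwitz, the Hermite–Biehler theorem shows that $a_0+a_2x+a_4x^2+a_6x^3$ has only real roots. Newton's inequality then gives $a_2^2\ge3a_0a_4$. But $a_0>0$ and $a_2$ are independent of the operating point, while $a_4\to\infty$ as $|\omega_{\rm ref}|\to\infty$, uniformly in $\tau$. This proves the second statement. ∎
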